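\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{introthm}{Theorem}

\def\E{{\mathbb{E}}}
\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\ii{{\mathrm{i}}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ark}{ark}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Average Rank and the Structure of\\ Cubic and Quartic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the structure theorems of Haramaty and Shpilka
over every prime field $\F_p$. Write $L=\log_p(1/\delta)$.
\begin{enumerate}
\item A cubic of bias $\delta$ is a constant plus at most $14L$
products of a linear function and a quadratic.
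\item A quartic of bias $\delta$ is a constant plus $O(L^3)$ products
of a linear function and a cubic, plus $O(L)$ products of two
quadratics.
\item A quartic on $\F_p^n$ with $U^4$ norm $\delta$ is cubic on every
coset of a subspace of dimension at least $(n-O(L^3))/O(L)$.
\end{enumerate}
Each bound improves the original one. The proofs rest on one lemma of
linear algebra: a linear space of bilinear forms of \emph{average} rank
$\rho$ vanishes on a pair of subspaces of codimension at most $2\rho$.
It is used once for trilinear forms and three times for $4$-linear
forms.
\end{abstract}

\section{Introduction}

What makes the values of a low degree polynomial unevenly distributed?
One possible reason is that the polynomial is a short sum of products
of polynomials of smaller degree. Haramaty and Shpilka \cite{HS} proved
that in degrees three and four every biased polynomial has this form.
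Our aim is a simple proof of their results. Throughout, $\F=\F_p$ is a
prime field, as in \cite{HS}, and $\omega=e^{2\pi\ii/p}$.

\begin{definition}
For $f:\F^n\to\F$ put $\Delta_yf(x)=f(x+y)-f(x)$. The bias and the
Gowers norms of $f$ are
\[
\bias(f)=\bigl|\E_x\,\omega^{f(x)}\bigr|,\qquad
\|f\|_{U^d}=\bigl|\E_{x,y_1,\ldots,y_d}\,
\omega^{\Delta_{y_1}\cdots\Delta_{y_d}f(x)}\bigr|^{1/2^d}.
\]
\end{definition}

Green and Tao \cite{GT} and Kaufman and Lovett \cite{KL} showed that a
biased polynomial is determined by boundedly many polynomials of lower
degree, with weak bounds. The much better bounds of \cite{HS} come from
the Bogolyubov--Chang lemma and a study of spaces of low rank
polynomials. For biased quartics that paper also relies on an
approximation lemma of Bogdanov and Viola and on the main lemma of
\cite{KL}. Quartics with high $U^4$ norm are handled there by a
separate argument, with two inductions on auxiliary notions of rank.

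Later work has mostly concerned multilinear forms. For trilinear forms,
Adiprasito, Kazhdan and Ziegler \cite{AKZ} and Cohen and Moshkovitz
\cite{CM} obtained a linear bound for slice rank in terms of analytic
rank, using geometric invariant theory. The closest predecessors of our
cubic argument are two elementary proofs of that bound. Lampert
\cite{Lam} finds a subspace on which almost all slices have low rank,
and then runs the rank-halving argument of \cite{HS} while controlling
an exceptional set that doubles at each step. Moshkovitz and Zhu
\cite{MZ26} combine an averaging step with rank over a function field,
Schur complements and the method of multiplicities, and get a better
constant when $p>2$. Their averaging step is adapted to symmetric forms
in \cite{Sys}, which contains a statement of the same type as our
Corollary~\ref{cor:tri}.

For forms of higher order, Janzer \cite{Jan} and Mili\'cevi\'c
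\cite{Mil} proved polynomial bounds (see also \cite{Lam19} on
quartics). Moshkovitz and Zhu \cite{MZ22} proved a quasi-linear bound,
and Chen and Ye \cite{CY} recently proved a linear one. The last two
proofs pass to an extension field and differentiate rational maps.
These results transfer directly to quartic polynomials when $p\ge5$.
For $p=2,3$ more is needed, since one cannot divide by $4!$. Over
$\F_2$ there is a real obstruction: the symmetric polynomial $S_4$ has
high $U^4$ norm but correlates with no cubic \cite{GT,LMS}.

\subsection{Our results}

We prove all five theorems of \cite{HS}, and keep their numbering. We
write $L=\log_p(1/\delta)$, and all implied constants are absolute. The
words linear, quadratic and cubic refer to upper bounds on the degree;
in particular a linear function may have a constant term. In the
statements, the $\ell_j$ are linear, the $q_j,q'_j$ are quadratic, the
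$g_j$ are cubic, and $\alpha\in\F$.

\begin{introthm}[biased cubics]\label{thm:1}
If $f:\F^n\to\F$ is cubic and $\bias(f)\ge\delta$, then $f$ is constant
on an affine subspace of codimension $c\le14L$. Consequently
$f=\alpha+\sum_{j=1}^c\ell_jq_j$.
\end{introthm}

The original statement has $O(\log(1/\delta))$ products and, in place
of $\alpha$, a cubic in $O(\log^4(1/\delta))$ linear functions.

\begin{introthm}[cubics with high $U^3$ norm]\label{thm:2}
If $f$ is cubic and $\|f\|_{U^3}\ge\delta$, then
$f=q_0+\sum_{j=1}^c\ell_jq_j$ with $c\le24L$.
\end{introthm}

Here \cite{HS} has $c=O(\log^2(1/\delta))$. Up to the constants, these
two improvements also follow from \cite{AKZ,CM}.

\begin{introthm}[biased quartics]\label{thm:3}
If $\deg f=4$ and $\bias(f)\ge\delta$, then
\[
f=\alpha+\sum_{j=1}^R\ell_jg_j+\sum_{j=1}^rq_jq'_j,
\qquad R=O(L^3),\quad r=O(L).
\]
\end{introthm}

The original bound on $R$ and $r$ is $\poly(p/\delta)$.

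\begin{introthm}[quartics with high $U^4$ norm]\label{thm:4}
If $\deg f=4$ and $\|f\|_{U^4}\ge\delta$, then $f$ is cubic on every
coset of a subspace $W\subseteq\F^n$ with $\dim W\ge(n-CL^3)/(CL)$,
where $C$ is an absolute constant.
\end{introthm}

The cosets partition all of $\F^n$. The original theorem partitions a
subspace of codimension $O(\log(1/\delta))$ into affine pieces of
dimension $\Omega(n/p^{\log^2(1/\delta)})$.

\begin{introthm}[odd characteristic]\label{thm:5}
If $p$ is odd, $\deg f=4$ and $\|f\|_{U^4}\ge\delta$, then
\[
f=g_0+\sum_{j=1}^R\ell_jg_j+\sum_{j=1}^rq_jq'_j,
\qquad R=O(L^3),\quad r=O(L).
\]
\end{introthm}

In \cite{HS} this is stated for $p\ge5$, with
$R=\exp(\log^2(1/\delta))$ and $r=O(\log^2(1/\delta))$. To match the
form of the statements there, count $\alpha$ or $g_0$ as one more
product $\ell g$ with $\ell=1$.

Our contribution is the proofs. For $p\ge5$ the theorem of Chen and Ye
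gives a better value of $R$ than ours, by a much longer argument.

\subsection{Proof Technique}

We work with the multilinear form $T$ obtained by differentiating $f$
as many times as its degree. Fixing all but two arguments of $T$ gives
a bilinear form, called a slice. At a random zero of $T$ the slices
have small expected rank. This observation, and its use in
Lemma~\ref{lem:good}, come from \cite{MZ22,Lam,MZ26}.

The next step is to use the average rank itself as a potential.
Restricting a space of bilinear forms to the kernels of \emph{any}
member of rank $k$ costs $k$ dimensions on each side and lowers the
average rank by at least $k/2$. The block computation behind this is
the one used in \cite{HS,Lam} for a member of maximal rank. Averaging
it removes the need to make all, or almost all, of the ranks small
first, and it finishes the cubic case.

For a $4$-linear form, one application of this lemma supplies a few
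bilinear forms modulo which every slice has low rank. Two more show
that the remainder vanishes on a large subspace. The resulting formula
for $T$ gives all three quartic theorems. No inverse theorem, field
extension or algebraic geometry is used. Apart from the elementary
facts in Section~\ref{sec:prelim}, we quote only the Chevalley--Warning
theorem, and only for Theorem~\ref{thm:4}.

Several smaller devices are borrowed. Restricting until a family of
bilinear forms has high rank, so that its values can be prescribed, is
standard; see \cite{GT,HS,GM}. Lemma~\ref{lem:slices} is an easy
substitute for a case of \cite[Theorem~1.1]{MZ26}, and related bounds
for tensors with low rank slices appear in \cite{Kar}. For $p=2$ we use
a $\Z/4\Z$-valued cubic, which is a non-classical polynomial in the
sense of Tao and Ziegler \cite{TZ}; see also \cite{Tid}. The greedy use
of Chevalley--Warning is as in Cohen and Tal \cite{CT}.

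\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:1}
and~\ref{thm:2} are proved in Section~\ref{sec:cubic},
Theorem~\ref{thm:3} in Section~\ref{sec:quartic}, and
Theorems~\ref{thm:4} and~\ref{thm:5} in Section~\ref{sec:U4}.

\section{Preliminaries}\label{sec:prelim}

Vector spaces are finite-dimensional over $\F$, and polynomials are
regarded as functions. A polynomial on an affine subspace is extended
to the whole space, with the same degree, whenever needed. A
multilinear form \emph{vanishes on $U$} if it is zero when all its
arguments lie in $U$. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $\deg f\le d$, then
$D^df(y_1,\ldots,y_d)=\Delta_{y_1}\cdots\Delta_{y_d}f(x)$ does not
depend on $x$, and is a symmetric $d$-linear form. It is unchanged by
translating $f$. If it vanishes on a subspace $U$, then $f$ has degree
less than $d$ on every coset of $U$.
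\item[(F2)] If $\deg f\le d$ and $f$ is zero on an affine subspace
$\{\ell_1=\cdots=\ell_c=0\}$ of codimension $c$, then
$f=\sum_j\ell_jh_j$ with $\deg h_j<d$. (Take the $\ell_j$ as
coordinates.)
\item[(F3)] If $P$ maps a vector space to a finite abelian group with a
character $\chi$, then $d$ applications of Cauchy--Schwarz give
\[
|\E_x\,\chi(P(x))|^{2^d}\le
\E_{x,y_1,\ldots,y_d}\,\chi(\Delta_{y_1}\cdots\Delta_{y_d}P(x)).
\]
\end{enumerate}

\begin{definition}[analytic rank \cite{GW}]
For a $d$-linear form $T$ on $V$, let
\[
Z(T)=\{(y_1,\ldots,y_{d-1})\in V^{d-1}:T(y_1,\ldots,y_{d-1},\cdot)=0\},
\]
and define $\ark T$ by $p^{-\ark T}=|Z(T)|/|V|^{d-1}=\E\,\omega^T$.
\end{definition}

For $d=2$ this is the usual rank. If $\deg f\le d$ and $T=D^df$, then
\begin{equation}\label{eq:ark}
\|f\|_{U^d}^{2^d}=p^{-\ark T},\qquad
\bias(f)^{2^{d-1}}\le p^{-\ark T}.
\end{equation}
The inequality is (F3) with $d-1$ derivatives: these produce a linear
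function, which has bias zero unless the directions lie in $Z(T)$.

Subscripts denote slices. Thus $T_x=T(x,\cdot,\cdot)$ when $d=3$, and
$T_{x,y}=T(x,y,\cdot,\cdot)$ when $d=4$.

\begin{lemma}\label{lem:zero}
If $(y_1,\ldots,y_{d-1})$ is uniform in $Z(T)$, then
$\E\rank T_{y_1,\ldots,y_{d-2}}\le\ark T$. For symmetric $T$ the same
holds for any $d-2$ of the coordinates.
\end{lemma}

\begin{proof}
A tuple $(y_1,\ldots,y_{d-2})$ whose slice has rank $k$ extends to
exactly $p^{-k}|V|$ points of $Z(T)$. Hence
$\E\,p^{k}=|V|^{d-1}/|Z(T)|=p^{\ark T}$, and Jensen's inequality
applies. If $T$ is symmetric, so is $Z(T)$.
\end{proof}

\section{The structure of cubic polynomials}\label{sec:cubic}

\subsection{Restricting to a subspace of low average rank}

\begin{lemma}\label{lem:good}
For every symmetric trilinear form $T$ there is a subspace $X$ with
$\codim X+2\,\E_{x\in X}\rank T_x\le3\ark T$.
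\end{lemma}

\begin{proof}
For $(x,y)$ uniform in $Z(T)$, Lemma~\ref{lem:zero} gives
$\E[\rank T_y+2\rank T_x]\le3\ark T$. Fix $y$ for which the conditional
expectation obeys the same bound. Then $x$ is uniform in $X=\ker T_y$,
whose codimension is $\rank T_y$.
\end{proof}

\subsection{The structure of spaces of low average rank}

\begin{lemma}\label{lem:avg}
Let $M$ be a linear space of bilinear forms on $X\times Y$, and let
$\rho=\E_{B\in M}\rank B$. There are subspaces $X'\subseteq X$ and
$Y'\subseteq Y$, each of codimension at most $2\rho$, such that every
member of $M$ is zero on $X'\times Y'$. If $X=Y$ and the forms are
symmetric, we may take $X'=Y'$.
\end{lemma}

\begin{proof}
We use induction on $\dim X$; the case $M=0$ is trivial. Take any
$A\in M$ of rank $k>0$. Its left and right kernels $K,K'$ have
codimension $k$. We claim that for every $B\in M$,
\begin{equation}\label{eq:key}
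\rank B+\rank(A+B)\ge k+2\rank(B|_{K\times K'}).
\end{equation}
Let $s=\rank(B|_{K\times K'})$, and choose $X_0\subseteq K$ and
$Y_0\subseteq K'$ of dimension $s$ with $B$ nondegenerate on
$X_0\times Y_0$. With respect to the decompositions
$X=X_0\oplus\{x:B(x,Y_0)=0\}$ and $Y=Y_0\oplus\{y:B(X_0,y)=0\}$,
\[
B=\begin{pmatrix}B_0&0\\0&B_1\end{pmatrix},\qquad
A=\begin{pmatrix}0&0\\0&A_1\end{pmatrix}.
\]
So the left side of \eqref{eq:key} is
$2s+\rank B_1+\rank(A_1+B_1)\ge2s+\rank A_1$, as claimed.

Now average \eqref{eq:key} over $B$. Since $A+B$ is also uniform in
$M$, we get $2\rho\ge k+2\rho'$, where $\rho'$ is the average rank on
$K\times K'$. Induction gives subspaces of $K$ and $K'$ whose
codimensions in $X$ and $Y$ are at most $k+2\rho'\le2\rho$. In the
symmetric case $K=K'$ at every step.
\end{proof}

A linear image of a uniform vector is uniform in the image space. We
may therefore apply Lemma~\ref{lem:avg} to $\{T_x:x\in X\}$, with $X$
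from Lemma~\ref{lem:good} and $\rho=\E_{x\in X}\rank T_x$. Intersecting
the resulting subspace with $X$ gives the following.

\begin{corollary}\label{cor:tri}
A symmetric trilinear form $T$ vanishes on a subspace of codimension at
most $3\ark T$.
\end{corollary}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By \eqref{eq:ark}, $\ark D^3f\le8L$. By Corollary~\ref{cor:tri} and
(F1), $f$ agrees with a quadratic $q_0$ on a subspace of codimension at
most $24L$. Apply (F2) to $f-q_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Now $\ark D^3f\le4L$, so $f$ is quadratic on every coset of a subspace
$U$ of codimension at most $12L$. By averaging, for some $v$ the
quadratic $q(x)=f(v+x)$ on $U$ has bias at least $\delta$. By
\eqref{eq:ark}, the kernel of $D^2q$ has codimension at most $2L$ in
$U$. The function $q$ is linear on each coset of this kernel. On some
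coset its bias is nonzero, and there it is constant. Finally apply
(F2).
\end{proof}

\section{The structure of biased quartic polynomials}\label{sec:quartic}

For bilinear forms $B,B'$ define
\[
(B*B')(x,y,z,w)=B(x,y)B'(z,w)+B(x,z)B'(w,y)+B(x,w)B'(y,z).
\]

\begin{lemma}[Main Lemma]\label{lem:main}
Let $T\ne0$ be a symmetric $4$-linear form on $V$, and let $a=\ark T$.
On a subspace $U$ of codimension $O(a^3)$ we have
\[
T=\sum_{j,k=1}^mc_{jk}\,B_j*B_k,
\]
where $m=O(a)$, the $B_j$ are symmetric bilinear forms, and
$c_{jk}=c_{kj}\in\F$.
\end{lemma}

Since $T\neq0$, we have $\Pr[T(x,y,z,\cdot)\ne0]\ge(1-1/p)^3$. Thus
$p^{-a}\le\min(7/8,3/p)$, which gives $a\ge1/10$. This lets us absorb
constants and lower powers of $a$ in the $O(\cdot)$ notation.

\subsection{Making every slice low rank}

\begin{lemma}\label{lem:subtract}
Let $T$ and $a$ be as in Lemma~\ref{lem:main}. There are a subspace $U$
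of codimension $O(a^2)$ and a form
$S(x,y,z,w)=\sum_{j=1}^s\beta_j(x,y)Q_j(z,w)$ on $U$, with
$\beta_j,Q_j$ bilinear and $s\le6a$, such that
$\rank(T-S)_{x,y}\le360a$ for all $x,y\in U$.
\end{lemma}

\begin{proof}
Choose $(x,y_0,z_0)$ uniformly in $Z(T)$, and then $y$ uniformly in
$K_x=\ker T_{x,z_0}$. The triple $(x,y,z_0)$ is again uniform in
$Z(T)$. By Lemma~\ref{lem:zero}, each of $T_{y_0,z_0}$, $T_{x,z_0}$,
$T_{x,y}$ has expected rank at most $a$. Given $y_0,z_0$, the vector
$x$ is uniform in $X=\ker T_{y_0,z_0}$. So we can fix $y_0,z_0$ with
\[
\codim X+\E_{x\in X}\rank T_{x,z_0}
+\E_{x\in X}\E_{y\in K_x}\rank T_{x,y}\le3a.
\]
Put $\beta(x,y)=T(x,y,z_0,\cdot)\in V^*$, so that
$K_x=\ker\beta(x,\cdot)$. Call $x\in X$ \emph{good} if
$\E_{y\in K_x}\rank T_{x,y}\le30a$. At least $9/10$ of $X$ is good.
Writing $T_{x,y}=T_{x,y-y'}+T_{x,y'}$ and averaging ranks over
$y'\in K_x$, we see that
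\begin{equation}\label{eq:good}
x\text{ good and }\beta(x,y)=0
\quad\Longrightarrow\quad\rank T_{x,y}\le60a.
\end{equation}

Next we reduce $\beta$ to a few forms of high rank.
Lemma~\ref{lem:avg}, applied to $\{T_{x,z_0}:x\in X\}$, gives a
subspace $Y\subseteq V$ of codimension at most $6a$ on which all these
forms vanish. The span $J$ of $\beta(X\times Y)$ annihilates $Y$, so
$s=\dim J\le6a$. If for some nonzero $\lambda\in J^*$ the form
$\lambda\beta$ has rank less than $2s+4$ on $X\times Y$, replace $Y$ by
the right kernel of that form, and update $J$ and $s$. This lowers $s$.
The process therefore stops with $\codim Y=O(a^2)$.

Let $u,x\in X$ be independent and uniform. The map
\begin{equation}\label{eq:onto}
Y\to J\times J,\qquad y\mapsto(\beta(u,y),\beta(x,y))
\end{equation}
fails to be onto only if $\lambda\beta(u,\cdot)+\mu\beta(x,\cdot)=0$ on
$Y$ for some nonzero $(\lambda,\mu)\in J^*\times J^*$. This has
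probability at most $p^{2s}p^{-2s-4}\le1/16$. Since $3/10+1/16<1/2$, we
can fix $u$ and a set $G\subseteq X$ with $|G|>|X|/2$ such that, for
every $x\in G$, the vectors $u,x,x-u$ are good and \eqref{eq:onto} is
onto.

Choose a linear map $\sigma:J\to Y$ with $\beta(u,\sigma e)=e$ for all
$e\in J$, and set
\[
S(x,y,z,w)=T(u,\sigma\beta(x,y),z,w).
\]
Expanding $\beta$ in a basis of $J$ shows that $S$ has the required
shape. Given $x\in G$ and $y\in Y$, put $e=\beta(x,y)$ and choose
$y'\in Y$ with $\beta(u,y')=\beta(x,y')=e$. Then
\[
(T-S)_{x,y}=T_{x,y}-T_{u,\sigma e}
=T_{x,\,y-y'}+T_{x-u,\,y'}+T_{u,\,y'-\sigma e}.
\]
All three terms satisfy \eqref{eq:good}, so the rank is at most $180a$.
As $X=G+G$, it is at most $360a$ for every $x\in X$. Take $U=X\cap Y$.
\end{proof}

\subsection{Forms whose slices have low rank}

\begin{lemma}\label{lem:slices}
Let $F$ be a $4$-linear form on $U$ that is invariant under cyclic
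shifts of its last three arguments. If $\rank F_{x,y}\le k$ for all
$x,y$, then $F$ vanishes on a subspace of codimension at most
$8k^2+8k^3$.
\end{lemma}

\begin{proof}
Fix $x$. By Lemma~\ref{lem:avg}, all the forms $F_{x,y}$ are zero on
some $U_1\times U_2$, with both codimensions at most $2k$. Let
$\{z_j\}$ and $\{w_j\}$ be bases of complements of $U_1$ and $U_2$. By
cyclic invariance, each condition $F(x,y,z_j,\cdot)=0$ or
$F(x,y,\cdot,w_j)=0$ imposes at most $k$ linear equations on $y$.
Together these conditions force $F_{x,y}=0$.

Thus for every $x$ the bilinear form $(y,z\otimes w)\mapsto F(x,y,z,w)$
on $U\times(U\otimes U)$ has rank at most $4k^2$. Apply
Lemma~\ref{lem:avg} to these forms. We obtain $Y\subseteq U$ of
codimension at most $8k^2$ such that the slices $F_{x,y}$, for $x\in U$
and $y\in Y$, annihilate a common subspace of $U\otimes U$ of
codimension at most $8k^2$. Hence at most $8k^2$ of these slices span
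all of them. Intersect $Y$ with the left kernels of the spanning
slices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take $U$ and $S$ from Lemma~\ref{lem:subtract}, and let
$F=T-\sum_j\beta_j*Q_j$. This form has the required cyclic invariance,
and $F_{x,y}$ differs from $(T-S)_{x,y}$ by $2s$ forms of rank at most
one. By Lemma~\ref{lem:slices} we may shrink $U$, to codimension
$O(a^3)$, so that $T=\sum_j\beta_j*Q_j$ on $U$.

It remains to obtain the symmetry. Let $M$ be the space of forms on $U$
spanned by the $\beta_j$, the $Q_j$ and their transposes, and let
$t=\dim M=O(a)$. While some nonzero member of $M$ has rank at most
$2t$, replace $U$ by its right kernel, and update $M$ and $t$. Each
step lowers $t$, so the total cost is $O(a^2)$ dimensions.

Say that a form has \emph{type} $xy|zw$ if it is a sum of products
$B(x,y)B'(z,w)$ with $B,B'\in M$. Define the types $xz|yw$ and $xw|yz$
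likewise. Then $T$ is a sum of three forms, one of each type, of which
the first is $S$. This determines $S$. Indeed, suppose that three such
forms sum to zero, and fix $x,y$. The first becomes a member of $M$,
and the other two have rank at most $t$ each, so the first is zero.

Each of the swaps $x\leftrightarrow y$, $z\leftrightarrow w$ and
$(x,y)\leftrightarrow(z,w)$ fixes $T$, preserves the first type, and
preserves or exchanges the other two. So each of them fixes $S$. This
says that $S=\sum_{j,k}c_{jk}B_j(x,y)B_k(z,w)$, where the $B_j$ are a
basis of the symmetric members of $M$ and $c_{jk}=c_{kj}$. Summing over
the cyclic shifts of $(y,z,w)$ gives the formula for $T$.
\end{proof}

\subsection{The structure of $f$}

If $q,q'$ are quadratics with $D^2q=B$ and $D^2q'=B'$, the Leibniz rule
gives
\begin{equation}\label{eq:leibniz}
D^4(qq')=B*B'+B'*B.
\end{equation}
The following observation will remove products of quadratics from an
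exponential sum.

\begin{lemma}\label{lem:fourier}
Let $h=\sum_{j=1}^mq_jq'_j$, and let $\varphi$ be a complex function
with $|\E\,\varphi\,\omega^h|\ge\epsilon$. Then
$|\E\,\varphi\,\omega^q|\ge\epsilon p^{-2m}$ for some linear
combination $q$ of the $q_j$ and $q'_j$.
\end{lemma}

\begin{proof}
Expand $(u,v)\mapsto\omega^{\sum_ju_jv_j}$ in the $p^{2m}$ characters
of $\F^{2m}$. Each coefficient has modulus at most $1$. Substitute
$u_j=q_j$, $v_j=q'_j$ and use the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:integrate}
Let $\deg f=4$. Suppose that $\bias(f)\ge\delta$, or that $p$ is odd
and $\|f\|_{U^4}\ge\delta$. Then $D^4f=D^4h$ on a subspace of
codimension $O(L^3)$, where $h=\sum_{j=1}^mq_jq'_j$ is a sum of
$m=O(L)$ products of quadratics.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:main} to $T=D^4f$, noting that $\ark T\le16L$ by
\eqref{eq:ark}. If $p$ is odd, put $q_j(x)=B_j(x,x)/2$. Then
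$D^2q_j=B_j$, and $h=\frac12\sum_{j,k}c_{jk}q_jq_k$ works by
\eqref{eq:leibniz}; grouping by $j$ gives $m$ products.

Now let $p=2$. The maps $x\mapsto B_j(x,x)$ are linear, so at the cost
of $m$ dimensions we may assume that the $B_j$ are alternating on $U$.
In coordinates on $U$, every alternating form is $D^2$ of a sum of
monomials $x_kx_l$ with $k<l$. Write $B_j=D^2q_j$, and set
\[
B=\sum_jc_{jj}B_j,\qquad h=\sum_{j<k}(c_{jk}+c_{jj}c_{kk})q_jq_k.
\]
Again $h$ is a sum of $m$ products, and \eqref{eq:leibniz} gives
$T=B*B+D^4h$ on $U$. It suffices to show that $B$ vanishes on a
subspace of codimension $O(L)$ in $U$.

Write $B=\sum_kA_k$ with $A_k=D^2\mu_k$, where the $\mu_k$ are
monomials as above. Let $N(x)$ be the number of $k$ with $\mu_k(x)=1$.
Each $A_k$ is a $2\times2$ determinant, so $A_k*A_k=0$ by direct
expansion (the Pl\"ucker identity). Modulo $2$ we have
$\binom N2=\sum_{k<l}\mu_k\mu_l$, and therefore
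$D^4\binom N2=\sum_{k\ne l}A_k*A_l=B*B$. Translate $f$ so that its bias
on $U$ is at least $\delta$. By (F1),
\[
f=\tbinom N2+h+g\quad\text{on }U,\qquad\text{with $g$ cubic.}
\]
Since $(-1)^{\binom N2}=\operatorname{Re}((1-\ii)\ii^N)$, we have
$|\E_U\,\ii^N(-1)^{g+h}|\ge\delta/2$. Lemma~\ref{lem:fourier} gives a
quadratic $q$ such that
\[
|\E_U\,\ii^P|\ge\delta\,2^{-2m-1},\qquad\text{where }
P=N+2(g+q):U\to\Z/4\Z.
\]

Every third derivative of $P$ is an even constant. This is clear for
$2(g+q)$. As for $N$, the identity
$x_kx_l=(1-(-1)^{x_k})(1-(-1)^{x_l})/4$ makes it an integer combination
of functions $\chi/4$, with $\chi$ a character of $U$. A derivative
multiplies $\chi$ by $0$ or $-2$, so a third derivative of $\chi/4$ is
either $0$ or $-2\chi\equiv2\pmod4$.

We may thus write $\Delta_x\Delta_y\Delta_zP=2H(x,y,z)$ with $H$ valued
in $\F_2$. The function $H$ is symmetric, and it is trilinear because
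$\Delta_{x+x'}=\Delta_x+\Delta_{x'}+\Delta_x\Delta_{x'}$. By (F3),
$\ark H\le8(L+2m+1)=O(L)$. So by Corollary~\ref{cor:tri}, $H$ vanishes
on a subspace of codimension $O(L)$ in $U$. Finally,
$\Delta_x\Delta_x=-2\Delta_x$ and $\Delta_x\Delta_yP\equiv B(x,y)$
modulo $2$. Hence $H(x,x,y)=B(x,y)$, and $B$ vanishes on the same
subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $U$ and $h=\sum_{j=1}^mq_jq'_j$ be given by
Lemma~\ref{lem:integrate}. The theorem is invariant under translation,
so assume that $f$ has bias at least $\delta$ on $U$. There $f-h$ is
cubic. By Lemma~\ref{lem:fourier}, some cubic
$f-h+\sum_j(\lambda_jq_j+\lambda'_jq'_j)$ has bias at least
$\delta p^{-2m}$ on $U$. By Theorem~\ref{thm:1} it is constant on an
affine subspace of codimension at most $14(L+2m)$ in $U$. On that
subspace, for some constant $\alpha$,
\[
f=\alpha+\sum_{j=1}^m(q_j-\lambda'_j)(q'_j-\lambda_j).
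\]
The total codimension is $O(L^3)$, and (F2) completes the proof.
\end{proof}

\section{Quartic polynomials with high $U^4$ norm}\label{sec:U4}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
We use the Chevalley--Warning theorem in the following form
\cite[Chapter~6]{LN}: any $m$ homogeneous quadratic polynomials in more
than $2m$ variables over a finite field have a common zero other than
the origin.

Apply Lemma~\ref{lem:main} to $D^4f$, whose analytic rank is at most
$16L$. Let $W\subseteq U$ be a maximal subspace on which
$B_1,\ldots,B_m$ all vanish. Then $D^4f$ vanishes on $W$, so $f$ is
cubic on every coset of $W$. The space
\[
W^\perp=\{v\in U:B_j(v,W)=0\text{ for all }j\}
\]
contains $W$ and has dimension at least $\dim U-m\dim W$. By
maximality, a complement of $W$ in $W^\perp$ contains no $v\ne0$ with
$B_j(v,v)=0$ for all $j$, so its dimension is at most $2m$. Therefore
$(m+1)\dim W\ge\dim U-2m\ge n-O(L^3)$, while $m+1=O(L)$.
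\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
By Lemma~\ref{lem:integrate} and (F1), $f-h$ agrees with a cubic $g_0$
on a subspace of codimension $O(L^3)$. Apply (F2) to $f-h-g_0$.
\end{proof}

\section{Conclusions}

The structure theorems in degrees three and four follow from averaging
the single inequality \eqref{eq:key}. In degree four the argument uses
$O(L)$ quadratics but $O(L^3)$ linear functions, the largest loss being
in Lemma~\ref{lem:slices}. It would be interesting to reach the linear
bound of \cite{CY} by equally simple means, and to find a version of
Lemma~\ref{lem:subtract} for forms of higher order.

\end{document}
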